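\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Or}{\operatorname{or}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Levi}{\mathcal L}
\newcommand{\HH}{\mathsf H}
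\newcommand{\rH}{\widetilde H}
\newcommand{\rC}{\widetilde C}

\begin{document}

\title{On the homology of the common basis complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rank and the character of the homology of the common
basis complex of a finite group of Lie type. The rank is the number of
elliptic maximal tori. For the unitary groups, and for the symplectic
and orthogonal groups in odd characteristic, the homology is a sum of
representations induced from explicit linear characters of the
normalizers of these tori. The proofs rest on a decomposition of the
tensor square of the Steinberg module of an arbitrary spherical
building.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The common basis complex of a spherical building has the same vertices
as the building, and a simplex for each set of vertices lying in one
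apartment. John Rognes introduced it for general linear groups in 1992,
in connection with the rank filtration of algebraic $K$-theory
\cite{Rognes}. It has the homotopy type of a wedge of spheres of one
dimension. This was proved for vector spaces by Miller, Patzt and Wilson
\cite{MPW}, and for all spherical buildings by Piterman, Shareshian and
Welker \cite{PSW}. A finite group of Lie type therefore has a
distinguished representation on the homology of this complex.

For $\GL_n(q)$ the representation is known. The complex is homotopy
equivalent to the poset of partial direct sum decompositions of $\mathbb
F_q^n$ \cite{BPW}. Hanlon, Hersh and Shareshian \cite{HHS} showed that
the homology of this poset is induced from a linear character of the
normalizer of a Coxeter torus, in analogy with Stanley's theorem on the
partition lattice \cite{Stanley}. To our knowledge no such description
was available for the other groups of Lie type.

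That is the problem taken up here. We show that the tensor square of the
Steinberg module of any spherical building is the direct sum, over all
Levi spheres, of the homology groups of the corresponding common basis
complexes. For every finite group of Lie type we deduce that the number
of spheres in the wedge is the number of elliptic maximal tori, and we
obtain the character. We then extend the theorem of \cite{HHS} to all
unitary groups and to all symplectic and orthogonal groups in odd
characteristic. For the remaining groups we obtain the rank and the
character, but not a description by induced linear characters.

Section \ref{s:Background} collects what we need about buildings. In
Section \ref{s:Complex} we construct a small chain complex that computes
the homology of the common basis complex. Section \ref{s:Square}
combines it with Saliola's presentation of the face semigroup algebra of
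a reflection arrangement \cite{Saliola} to decompose the tensor square
(Theorem \ref{t:Square}). The rank and the character are found in
Section \ref{s:LieType} (Theorems \ref{t:Rank} and \ref{t:Character}),
and the classical groups are treated in Section \ref{s:Classical}
(Theorem \ref{t:Classical}). Section \ref{s:Future} lists some questions
that remain.

The tensor square already appears in \cite{PSW}, as the homology of the
poset of \emph{ordered} partial decompositions. In type $A$, our
decomposition of it corresponds to the Hopf algebra structure studied by
Charlton, Radchenko and Rudenko \cite{CRR}.

\section{Levi Spheres and the Common Basis Complex}
\label{s:Background}

Our reference for buildings is \cite{AB}, and for Levi spheres
\cite{Serre,PSW}. The case of a vector space is described in
\S\ref{ss:GL}. All homology is taken with coefficients in a field $k$ of
characteristic zero.

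\subsection{Apartments and convex subcomplexes}

Let $\Delta$ be a spherical building of rank $r$, viewed as a simplicial
complex of dimension $r-1$ that contains the empty simplex.
Automorphisms of $\Delta$ are not required to preserve types. Each
apartment is a unit sphere in $\mathbb R^r$, subdivided by the walls of
a reflection arrangement. Between any two apartments there is a
simplicial isometry that fixes their intersection pointwise.

By a \defn{convex subcomplex} we mean an intersection of closed
hemispheres, bounded by walls, inside one apartment. The apartment
itself is allowed. A convex subcomplex has this form in every apartment
that contains it. Hence a collection of simplices lying in an apartment
is contained in a smallest convex subcomplex, its \defn{hull}.

The \defn{common basis complex} $\CB(\Delta)$ is the simplicial complex
whose simplices are the sets of vertices of $\Delta$ that lie in a
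common apartment. We write
\[
\HH(\Delta)=\rH_{2r-1}(\CB(\Delta)),\qquad
\St=\St(\Delta)=\rH_{r-1}(\Delta).
\]
Both spaces equal $k$ if $r=0$. The second is the \defn{Steinberg
module}. By the Solomon--Tits theorem \cite[\S4.12]{AB}, it is the only
nonzero reduced homology group of $\Delta$, and it is spanned by the
fundamental classes of the apartments containing any given chamber.

\subsection{Levi spheres}

A \defn{Levi sphere} is an intersection of walls in an apartment. Its
\defn{rank} is one more than its dimension. The Levi spheres form a
poset $\Levi=\Levi(\Delta)$ under inclusion. Its least element is the
empty sphere $0$, and its maximal elements are the apartments. Every
interval of $\Levi$ is an interval in the intersection lattice of a
reflection arrangement. We write $Y\lessdot X$ for a cover relation.

For $S\in\Levi$, let $\Top(S)$ be the set of maximal simplices of $S$.
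Each $x\in\Top(S)$ has a unique opposite $x'$ in $S$, and $S$ is the
hull of $x$ and $x'$. Thus the Levi spheres $S$ with $x\in\Top(S)$
correspond bijectively to the simplices of $\Delta$ opposite to $x$. Let
$\Or(S)$ denote the one dimensional reduced homology of $S$. The tensor
square of a fundamental class identifies $\Or(S)\otimes\Or(S)$ with $k$.

\subsection{Transversal buildings}

Write $y\sigma$ for the projection of a simplex $\sigma$ to a simplex
$y$. It is the product of $y$ and $\sigma$ in the face semigroup of any
apartment containing both.

Let $Z\in\Levi$ and $x,y,z\in\Top(Z)$. A simplex $\sigma\supseteq x$
lies in an apartment together with $x'$, and this apartment contains
$Z$. Computing there gives $x\sigma=\sigma$ and $z(y\sigma)=z\sigma$. So
projection identifies the links of all the simplices in $\Top(Z)$ in a
consistent way. The resulting building $\Delta_Z$ is the
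\defn{transversal building} of $Z$. The stabilizer of $Z$ in
$\Aut(\Delta)$ acts on it.

For $S\geq Z$, let $S_Z\subseteq\Delta_Z$ be the link of $x$ in $S$. Let
$\Delta^Z$ be the union of the apartments that contain $Z$. The
following is standard.

\begin{Lemma}
\label{l:Join}
There is a natural homeomorphism from the join $Z*\Delta_Z$ onto
$\Delta^Z$ that takes $Z*S_Z$ to $S$ for all $S\geq Z$. The map
$S\mapsto S_Z$ is an isomorphism from $\{S\in\Levi:S\geq Z\}$ onto
$\Levi(\Delta_Z)$.
\end{Lemma}

\begin{proof}
Let $c$ and $d$ be opposite chambers in the link of $x$. Since
$x(x'd)=d$, the gate property shows that $c$ and $x'd$ are opposite in
$\Delta$. The apartment containing them contains $x$, $x'$ and $d$. So
every apartment of $\Delta_Z$ is $A_Z$ for some apartment $A\supseteq
Z$.

For such an $A$, realize $A_Z$ as the sphere orthogonal to $Z$. This
identifies $Z*A_Z$ with $A$, and it takes $Z*\sigma$ to the hull of
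$\sigma$ and $x'$. The identification of $Z*\sigma$ with that hull does
not depend on $A$, because the isometry between two choices of $A$ fixes
the hull pointwise. We obtain a surjection $Z*\Delta_Z\to\Delta^Z$. It
is injective since any two simplices of $\Delta_Z$ lie in an apartment.
The last assertion follows, because the Levi spheres in $A_Z$ are
exactly the $S_Z$ with $Z\leq S\leq A$.
\end{proof}

Hence the reduced homology of $\Delta^S$ is concentrated in degree
$r-1$. There it is the subspace $\St[S]\subseteq\St$ spanned by the
classes of the apartments containing $S$. Note that
$\St[S]\subseteq\St[Z]$ if $Z\leq S$. Lemma \ref{l:Join} also gives
natural isomorphisms
\begin{equation}
\label{e:Suspension}
\Or(Z)\otimes\St[S]\cong\St[S_Z]\qquad(S\geq Z),
\end{equation}
compatible with these inclusions, where the right side is formed in
$\Delta_Z$.

The next decomposition was found by Reeder \cite{Reeder} for reductive
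groups.

\begin{Lemma}
\label{l:Reeder}
For every simplex $x$ of $\Delta$, we have
$\St=\bigoplus_{S\,:\,x\in\Top(S)}\St[S]$.
\end{Lemma}

\begin{proof}
The apartments containing $x$ span $\St$, and each contains one of these
spheres $S$. So the subspaces span $\St$.

Let $S$ correspond to the opposite $x'$ of $x$. A nonzero element of
$\St[S]$ is the join of a fundamental cycle of $S$ with a nonzero cycle
of $\Delta_S$, so it involves a chamber containing $x'$. The other
summands involve no such chamber, because an apartment containing $x$
contains only one simplex opposite to $x$. So the sum is direct.
\end{proof}

\subsection{The general linear group}
\label{ss:GL}

Let $\Delta$ be the complex of flags of proper nonzero subspaces of a
vector space $V$. A set of subspaces is a simplex of $\CB(\Delta)$ if
one basis of $V$ contains a basis of each of them. A Levi sphere $Z$ of
rank $j$ corresponds to an unordered decomposition
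$V=V_0\oplus\cdots\oplus V_j$, and its vertices are the proper nonzero
partial sums. The elements of $\Top(Z)$ are the orderings of the
summands, and $\Delta_Z$ is the join of the buildings of the $V_i$.

\section{A Chain Complex for $\CB(\Delta)$}
\label{s:Complex}

For $Z\leq S$ in $\Levi$, let $P(Z,S)$ be the vector space with basis
the saturated chains
\[
Z=X_0\lessdot X_1\lessdot\cdots\lessdot X_m=S.
\]
Fix $0<i<m$ and all the terms of such a chain other than $X_i$. The sum
of the chains obtained from all choices of $X_i$ is called a
\defn{relation}.

Let $\Lambda(Z,S)\subseteq P(Z,S)$ be the subspace orthogonal to all
relations, for the form in which the chains are orthonormal. It is one
dimensional if $m\leq1$. Otherwise it is the top reduced homology of the
open interval $(Z,S)$, which has no other reduced homology by Folkman's
theorem \cite{Folkman}. For $Z\leq Y\lessdot S$, let
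$t_Y:\Lambda(Z,S)\to\Lambda(Z,Y)$ be the map that discards the chains
with $X_{m-1}\neq Y$ and deletes $S$ from the others.

\begin{Definition}
Let $K(\Delta)$ be the chain complex with
\[
K_j(\Delta)=\bigoplus_{\rank(S)=j}\Lambda(0,S)\otimes\St[S],
\qquad
d(a\otimes f)=\sum_{Y\lessdot S}t_Y(a)\otimes f.
\]
\end{Definition}

Orthogonality to the relations with $i=m-1$ gives $d^2=0$.

\begin{Proposition}
\label{p:Complex}
There are $\Aut(\Delta)$-equivariant isomorphisms
\[
H_j(K(\Delta))\cong\rH_{r+j-1}(\CB(\Delta)).
\]
\end{Proposition}

\begin{proof}
Consider the join of $\Delta$ with the order complex of
$\Levi\setminus\{0\}$. Let $J$ be the subcomplex consisting of the
simplices $\sigma*(S_1<\cdots<S_i)$ with $\sigma\in\Delta^{S_i}$. Here
$i\geq0$ and $S_0=0$. This is a version of the poset of partial
decompositions of \cite{PSW}, and Step 1 is a version of their
comparison theorem.

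\textbf{Step 1. $J$ and $\CB(\Delta)$ have the same homology.}
Let $\mathcal C$ be the poset of nonempty convex subcomplexes. Taking
hulls gives equivariant order preserving maps to $\mathcal C$ from the
face posets of $\CB(\Delta)$ and of $J$; in the second case we take the
hull of $\sigma\cup S_i$. By Quillen's fiber lemma
\cite[Proposition 1.6]{Quillen}, it suffices to check that the preimage
of $\mathcal C_{\leq C}$ is contractible for each $C\in\mathcal C$.

For $\CB(\Delta)$ the preimage is the simplex on the vertices of $C$.
For $J$ it is the join of $C$ with the poset of nonempty Levi spheres
contained in $C$. If the Euclidean cone over $C$ contains no line, then
$C$ is contractible. Otherwise the largest linear subspace of this cone
gives a greatest element of that poset. In both cases the join is
contractible.

\textbf{Step 2. The homology of $J$.}
Filter the augmented chain complex $\rC(J)$ by the number $i$. The
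quotients are direct sums of shifted copies of the complexes
$\rC(\Delta^{S_i})$, whose only homology is the space $\St[S_i]$ of top
dimensional cycles. So $\rC(J)$ has the same homology as its subcomplex
$N$ whose term in degree $r+i-1$ is
\[
\bigoplus_{0=S_0<S_1<\cdots<S_i}\St[S_i].
\]
Now filter $N$ by the rank of $S=S_i$. For $S\neq0$, the contribution of
$S$ to the associated graded complex is a shift of the augmented chain
complex of the open interval $(0,S)$, tensored with $\St[S]$. Its only
homology is $\Lambda(0,S)\otimes\St[S]$, at $i=\rank(S)$. So $N$ has the
same homology as the subcomplex formed by these spaces together with
$\St[0]$. That subcomplex is $K(\Delta)$, up to the shift and to signs
that depend only on the degree.
\end{proof}

\section{The Tensor Square of the Steinberg Module}
\label{s:Square}

\begin{Theorem}
\label{t:Square}
For every spherical building $\Delta$ there is an
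$\Aut(\Delta)$-equivariant isomorphism
\[
\St(\Delta)\otimes\St(\Delta)\cong
\bigoplus_{Z\in\Levi(\Delta)}\HH(\Delta_Z),
\]
where $g\in\Aut(\Delta)$ acts on the right side through the isomorphisms
$\Delta_Z\to\Delta_{gZ}$.
\end{Theorem}

The proof splits the complex $\rC(\Delta)\otimes\St$, much as the
Eulerian idempotents split the bar complex of a commutative algebra
\cite{GS}. We first state the result that provides the splitting.

Fix a fundamental class $o_S$ of every Levi sphere $S$, and use it to
orient the simplices in $\Top(S)$. If $Y\lessdot X$, $y\in\Top(Y)$ and
$x\in\Top(X)$, let $[y:x]$ be the coefficient of $y$ in the boundary of
$x$. Define
\[
\delta_X(y)=\sum_{x\in\Top(X)}[y:x]\,x,\qquad
\ell_Z=\frac1{|\Top(Z)|}\sum_{z\in\Top(Z)}z.
\]
To a chain $c=(X_0\lessdot\cdots\lessdot X_m)$ we attach the element
\[
\lambda(c)=\delta_{X_m}\cdots\delta_{X_1}(\ell_{X_0})\in k\Top(X_m).
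\]

\begin{Theorem}[{Saliola \cite[Theorem 6.2]{Saliola}}]
\label{t:Saliola}
For each $S\in\Levi$, the map
\[
\lambda:\bigoplus_{Z\leq S}P(Z,S)\longrightarrow k\Top(S)
\]
is surjective, and its kernel is spanned by the relations.
\end{Theorem}

In \cite{Saliola} this is stated as a presentation of the face semigroup
algebra $k\mathcal F$ of a reflection arrangement by a quiver with
relations. We apply it to an apartment containing $S$, with the
idempotents $e_X$ of \cite[\S5.1]{Saliola}. The chains ending in $S$ are
the paths of the quiver that start at $S$. The path $c$ is sent to
$\lambda(c)e_S$, up to a sign that depends only on the ranks of its
endpoints. Finally, the elements $xe_S$ with $x\in\Top(S)$ are a basis
of $k\mathcal Fe_S$.

\begin{proof}[Proof of Theorem \ref{t:Square}]
Let $B=\rC(\Delta)\otimes\St$, graded by the number of vertices of a
simplex. Its only homology is $\St\otimes\St$, in degree $r$. By Lemma
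\ref{l:Reeder},
\[
B_j=\bigoplus_{\rank(S)=j}k\Top(S)\otimes\St[S].
\]
Each codimension one face of $x\in\Top(S)$ belongs to $\Top(Y)$ for a
unique $Y\lessdot S$, and $\St[S]\subseteq\St[Y]$. So in this
description the differential is
\[
\partial(x\otimes f)=
\sum_{Y\lessdot S}\ \sum_{y\in\Top(Y)}[y:x]\,y\otimes f
\qquad(f\in\St[S]).
\]

\textbf{Definition of $\pi$.}
Write $\langle x,\lambda(c)\rangle$ for the coefficient of $x$ in
$\lambda(c)$, and set
\[
\pi(x\otimes f)=\sum_{Z\leq S}\ \sum_{c}\,
\langle x,\lambda(c)\rangle\;c\otimes o_Z\otimes f,
\]
where $c$ runs over the saturated chains from $Z$ to $S$. The transpose
of Theorem \ref{t:Saliola} says that $\pi$ is an isomorphism
\[
k\Top(S)\otimes\St[S]\longrightarrow
\bigoplus_{Z\leq S}\Lambda(Z,S)\otimes\Or(Z)\otimes\St[S].
\]
By Lemma \ref{l:Join} and \eqref{e:Suspension}, it identifies $B_j$ with
$\bigoplus_ZK_{j-\rank(Z)}(\Delta_Z)$.

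\textbf{$\pi$ is a chain map.}
Suppose $c$ ends in $Y\lessdot S$, and let $cS$ be the chain obtained by
appending $S$. Then
\[
\sum_{y\in\Top(Y)}[y:x]\langle y,\lambda(c)\rangle
=\langle x,\delta_S\lambda(c)\rangle=\langle x,\lambda(cS)\rangle .
\]
So $\pi$ carries $\partial$ to $\sum_Yt_Y$, which is the differential of
the complexes $K(\Delta_Z)$.

\textbf{$\pi$ is equivariant.}
Let $g\in\Aut(\Delta)$, and define signs by $g(o_X)=\sigma_Xo_{gX}$.
Then $[gy:gx]=\sigma_Y\sigma_X[y:x]$. Hence
\[
\langle gx,\lambda(gc)\rangle=\sigma_Z\sigma_S\langle x,\lambda(c)\rangle
\]
for a chain $c$ from $Z$ to $S$. In $B$, the element $g$ sends $x\otimes
f$ to $\sigma_S\,gx\otimes gf$. The two factors $\sigma_S$ cancel, and
the remaining factor $\sigma_Z$ is accounted for by the action on $o_Z$.

Thus $B$ is equivariantly isomorphic to the direct sum of the complexes
$K(\Delta_Z)$, each shifted by $\rank(Z)$. The building $\Delta_Z$ has
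rank $r-\rank(Z)$. Taking homology in degree $r$ and applying
Proposition \ref{p:Complex} completes the proof.
\end{proof}

\begin{Remark}
Taking homology in the other degrees recovers, over $k$, the result of
\cite{PSW} that $\CB(\Delta)$ has reduced homology only in degree
$2r-1$.
\end{Remark}

\section{Finite Groups of Lie Type}
\label{s:LieType}

From now on $k=\mathbb C$. Let $G$ be a connected reductive group over
$\overline{\mathbb F}_p$ with a Steinberg endomorphism $F$. Let
$\Delta(G)$ be the building of $F$-stable parabolic subgroups. We
abbreviate $\HH(\Delta(G))$ and $\St(\Delta(G))$ to $\HH_G$ and $\St_G$,
and we use the same symbols for their characters.

A \defn{split Levi subgroup} is an $F$-stable Levi complement $L$ of an
$F$-stable parabolic subgroup. The $F$-stable parabolic subgroups
containing $L$ form a Levi sphere $Z$. This gives an order reversing
bijection between split Levi subgroups and Levi spheres
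\cite{Serre,PSW}, and $P\mapsto P\cap L$ identifies $\Delta(G)_Z$ with
$\Delta(L)$. So Theorem \ref{t:Square} reads
\begin{equation}
\label{e:LeviSum}
\St_G\otimes\St_G\cong\bigoplus_{L\text{ split}}\HH_L .
\end{equation}

\subsection{The number of spheres}

Let $T$ be an $F$-stable maximal torus. On the real span of the
cocharacters of $T$, the map $F$ is a positive multiple of a map of
finite order. The $F$-stable parabolic subgroups containing $T$ are
defined by the vectors fixed by the latter map. A generic such vector
therefore defines the smallest split Levi subgroup $L(T)$ containing
$T$. We call $T$ \defn{elliptic} if $L(T)=G$.

\begin{Theorem}
\label{t:Rank}
The dimension of $\HH_G$ is the number of elliptic maximal tori of $G$.
\end{Theorem}

\begin{proof}
We have $\dim\St_G=|G^F|_p$. By a theorem of Steinberg
\cite[\S14]{Steinberg}, the number of $F$-stable maximal tori is
$|G^F|_p^2$. Sort these tori according to $L(T)$. The tori with $L(T)=L$
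are the elliptic tori of $L$; call their number $n_L$. By
\eqref{e:LeviSum},
\[
\sum_{L\text{ split}}\dim\HH_L=|G^F|_p^2=\sum_{L\text{ split}}n_L .
\]
By induction on the dimension of $G$, the terms with $L\neq G$ agree.
\end{proof}

Let $W$ be the Weyl group of $G$, and let $T_w$ be a torus of type $w\in
W$. The usual count of the tori of each type turns Theorem \ref{t:Rank}
into
\[
\dim\HH_G=\frac{|G^F|}{|W|}\sum_{w\,:\,T_w\text{ elliptic}}\frac1{|T_w^F|}.
\]
For example, the numbers of spheres for $\Sp_4(q)$ and $G_2(q)$ are
\[
\tfrac18\,q^4(q-1)^2(3q^2+4q+3)
\quad\text{and}\quad
\tfrac1{12}\,q^6(q-1)^2(5q^4+8q^3+9q^2+8q+5).
\]

\subsection{The character}

Let $g$ be an $F$-fixed element of an algebraic group that has identity
component $G$ and to which $F$ extends. For a $g$-stable split Levi
subgroup $L$, let $\mu_g(L)$ be the M\"obius number of the interval
$[L,G]$ in the poset of all such subgroups. Let $\tau_L(g)$ be the
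number of $F$-stable maximal tori $T$ of $L$ such that $g$ normalizes
both $T$ and some Borel subgroup of $L$ containing $T$. The Borel
subgroup need not be $F$-stable.

Suppose that $F$ is a Frobenius endomorphism. We use the following facts
from \cite[Th\'eor\`eme 1.8 and \S3]{DM}. If $g$ normalizes no pair
$T\subseteq B$ consisting of a maximal torus and a Borel subgroup of
$L$, then $\St_L(g)=0$. Otherwise $C=C_L(g)^\circ$ is reductive and
$\St_L(g)=\pm|C^F|_p$. In that case $T\mapsto C_T(g)^\circ$ is a
bijection from the tori occurring in such pairs onto the maximal tori of
$C$. Together with Steinberg's count of tori, applied to $C$, these
facts give
\begin{equation}
\label{e:Tau}
\St_L(g)^2=\tau_L(g).
\end{equation}

\begin{Theorem}
\label{t:Character}
We have
\[
\HH_G(g)=\sum_L\mu_g(L)\,\St_L(g)^2,
\]
where $L$ runs over the $g$-stable split Levi subgroups. If $F$ is a
Frobenius endomorphism, this equals $\sum_L\mu_g(L)\tau_L(g)$.
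\end{Theorem}

\begin{proof}
Apply \eqref{e:LeviSum} to a $g$-stable split Levi subgroup $M$ and take
the trace of $g$. This gives $\St_M(g)^2=\sum_{L\subseteq M}\HH_L(g)$,
summed over the $g$-stable split $L$. Now use M\"obius inversion and
\eqref{e:Tau}.
\end{proof}

\begin{Corollary}
\label{c:Criterion}
Let $F$ be a Frobenius endomorphism. Suppose that a number $\phi_T(g)$
is given for each $F$-stable and $g$-stable maximal torus $T$, and that
\begin{equation}
\label{e:Criterion}
\sum_{T\subseteq L}\phi_T(g)=\tau_L(g)
\end{equation}
for every $g$-stable split Levi subgroup $L$. Then
$\HH_G(g)=\sum_{T\text{ elliptic}}\phi_T(g)$.
\end{Corollary}

\begin{proof}
Substitute \eqref{e:Criterion} into Theorem \ref{t:Character}. The
coefficient of $\phi_T(g)$ is $\sum_{L\supseteq L(T)}\mu_g(L)$. Since
$L(T)$ is $g$-stable, this is $1$ if $L(T)=G$ and $0$ otherwise.
\end{proof}

\section{The Classical Groups}
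\label{s:Classical}

In this section $\Gamma$ is $\GL_n(q)$ or $\GU_n(q)$ with $q$ arbitrary,
or one of $\Sp_{2n}(q)$, $\Orth_{2n+1}(q)$, $\Orth^\pm_{2n}(q)$ with $q$
odd. We call the last three the \defn{signed} cases. Let $V$ be the
natural module over $\overline{\mathbb F}_q$. Let $G$ be $\GL(V)$,
$\Sp(V)$ or $\SO(V)$, with the Frobenius endomorphism $F$ that defines
$\Gamma$.

\subsection{Linear characters of torus normalizers}

Let $T$ be an $F$-stable maximal torus, and let $\Omega$ be the set of
lines in $V$ on which $T$ acts by a nontrivial character. The map $F$
induces a permutation $w$ of $\Omega$. (In the unitary case $w$ is
defined by the action of $F$ on the corresponding coordinate subtori of
$T$.) In the signed cases, inverting characters gives an involution
$\iota$ of $\Omega$. The group $N_\Gamma(T)$ acts on $\Omega$ and
commutes with $w$ and $\iota$. In the linear and unitary cases we put
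$\iota=1$.

A \defn{cycle} of $w$ is an orbit $C$ of $\langle w,\iota\rangle$. In
the signed cases, $C$ is \defn{negative} if $\iota$ acts on it as a
power of $w$, and \defn{positive} otherwise. Let $d$ be the order of $w$
on $C$. Write $m'$ for the odd part of an integer $m$, and put
$\zeta_m=e^{2\pi i/m}$. The following table defines a sign $s_C$ and a
character $\chi_C$ of the group induced by $\langle w,\iota\rangle$ on
$C$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c}
\text{group}&\text{cycle}&\chi_C(w)&s_C\\ \hline
\GL_n&\text{any}&\zeta_d&+1\\
\GU_n&d\text{ even}&(-1)^{d/2}\zeta_d&+1\\
\GU_n&d\text{ odd}&\zeta_d&-1\\
\Sp_{2n},\ \Orth_{2n+1},\ \Orth^\pm_{2n}&\text{positive}&\zeta_d&+1\\
\Sp_{2n},\ \Orth_{2n+1}&\text{negative}&-\zeta_{d'}&-1\\
\Orth^\pm_{2n}&\text{negative}&(-1)^{d/2}\zeta_d&-1
\end{array}
\]
For a positive cycle we also set $\chi_C(\iota)=(-1)^{d-1}$. In every
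row, $\chi_C$ is faithful on the subgroup of elements of odd order.

A permutation $g$ of $\Omega$ that commutes with $w$ and $\iota$
permutes the cycles of $w$. If the orbit of $C$ has size $a$, then $g^a$
acts on $C$ as an element of $\langle w,\iota\rangle$. Define
\begin{equation}
\label{e:Phi}
\phi(w,g)=\prod s_C^{\,a-1}\chi_C(g^a),
\end{equation}
with one factor for each orbit. The centralizer of $\langle
w,\iota\rangle$ is a product of wreath products, and $\phi(w,\cdot)$ is
a linear character of it. Let $\phi_T$ be the resulting linear character
of $N_\Gamma(T)$.

In the linear case this is the character used in \cite{HHS}. Linear
characters of centralizers of this general form are familiar from the
work on the Lehrer--Solomon conjecture for Coxeter groups; see
\cite{LS,DPR}, and \cite{DT} for signed permutations.

\begin{Theorem}
\label{t:Classical}
As representations of $\Gamma$,
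\[
\HH_G\cong\bigoplus_{T\text{ elliptic}}\Ind_{N_\Gamma(T)}^\Gamma\phi_T
\qquad\text{and}\qquad
\St_G\otimes\St_G\cong\bigoplus_{T}\Ind_{N_\Gamma(T)}^\Gamma\phi_T,
\]
where the sums are over representatives of the $\Gamma$-conjugacy
classes of elliptic, respectively of all, $F$-stable maximal tori.
\end{Theorem}

For $\GL_n(q)$, the torus $T$ is elliptic when $w$ has one cycle, and we
recover the theorem of \cite{HHS}. For $\GU_n(q)$ it is elliptic when
all cycles of $w$ have odd length. In the signed cases other than
$\Orth_2^+(q)$, it is elliptic when all cycles are negative.

We verify \eqref{e:Criterion} by showing that the tori not counted by
$\tau_L(g)$ cancel. This needs a computation with roots of unity and an
application of Lang's theorem.

\subsection{Sums over the cycles of $g$}

We regard $g$ as fixed and let $w$ vary. Cycles of $g$, and their signs,
are defined as they were for $w$. Let $D$ be a cycle of $g$, and let $e$
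be the order of $g$ on $D$. Suppose that the $w$-orbit of $D$ consists
of $c$ cycles. Then $w^c$ acts on $D$ as an element $y$ of the group
$\langle g,\iota\rangle$, which in this subsection is always restricted
to $D$.

The union of these $c$ cycles is an orbit of $\langle w,g,\iota\rangle$,
and it contributes one factor to \eqref{e:Phi}. This factor is
determined by $D$, $c$ and $y$, and we denote it by $\psi_c(y)$. Let
$h\in\langle g,\iota\rangle$ be extended by the identity outside $D$.
Replacing $w$ by $hw$ then replaces $y$ by $hy$, and it changes no other
factor.

\begin{Lemma}
\label{l:Sums}
Put $\epsilon=(-1)^{c-1}$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma$ is linear or unitary, or that $D$ is
positive. If $e=1$, then $\psi_c=1$. If $e>1$, then $\psi_c$ sums to
zero over each coset of $\langle g\rangle$.
\item[(b)] Suppose that $e$ is even. In the unitary case consider the
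coset $g^c\langle g^2\rangle$. If $D$ is positive, consider either of
the cosets $\langle g^2\rangle$ and $\iota g\langle g^2\rangle$. The sum
of $\psi_c$ over the coset is $1$ if $e=2$, and $0$ if $e>2$.
\item[(c)] If $D$ is negative and $\Gamma$ is $\Sp_{2n}(q)$ or
$\Orth_{2n+1}(q)$, then $\psi_c$ sums to zero over $\langle g\rangle$.
\item[(d)] Suppose that $D$ is negative. If $e$ is not a power of $2$,
or if $\Gamma=\Orth_{2n}^\pm(q)$ and $e>2$, then $\psi_c$ sums to zero
over each coset of $\langle g^2\rangle$.
\item[(e)] If $D$ is negative and $e=2$, then $\psi_c(1)=\epsilon$. If
in addition $\Gamma=\Orth_{2n}^\pm(q)$, then $\psi_c(\iota)=\epsilon$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The abelian group induced by $\langle w,g,\iota\rangle$ acts simply
transitively on the orbit. In it, the subgroups $\langle w,\iota\rangle$
and $\langle g,\iota\rangle$ intersect in $\langle y,\iota\rangle$. So,
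in the notation of \eqref{e:Phi},
\[
d=c\cdot\operatorname{ord}(y),\qquad
a=[\langle g,\iota\rangle:\langle y,\iota\rangle].
\]
In the signed cases, $C$ is negative if and only if $\iota\in\langle
y\rangle$.

Write $e=2^ve'$, and let $f=2^jf'$ divide $e$. Put $\sigma_j=1$ if $j=v$
and $\sigma_j=-1$ if $j<v$, so that $\sigma_j=(-1)^{e/f-1}$. Let $z$ run
over the elements of order $f$ in $\langle g\rangle$. We claim that the
sum of $\psi_c(z)$ is $\mu(f')\rho_j$, where $\mu$ is the number
theoretic M\"obius function and $\rho_j$ is given by the table below.
For positive $D$ the table also gives the sum of $\psi_c(\iota z)$. The
table applies when $v\geq1$; when $v=0$ we claim that $\rho_0=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
&\rho_0&\rho_1&\rho_j\ (j\geq2)\\ \hline
\text{linear, or $D$ positive and }y=z&1&-1&0\\
\text{$D$ positive and }y=\iota z&-1&1&0\\
\text{unitary}&-\epsilon&\epsilon&0\\
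\text{$D$ negative, $\Sp_{2n}$ or $\Orth_{2n+1}$}
 &\epsilon&-\sigma_1\epsilon&-2^{j-1}\sigma_j\epsilon\\
\text{$D$ negative, $\Orth^\pm_{2n}$}&\epsilon&\sigma_1\epsilon&0
\end{array}
\]

\emph{Case 1. $y=z$, where $f$ is even if $D$ is negative.}
Then $a=e/f$ and $g^a=z^u$, where $u$ runs over the units modulo $f$ as
$z$ varies. The sum is
\[
s_C^{\,a-1}\sum_u\xi^u,\qquad\xi=\chi_C(w)^c .
\]
In the linear case and for positive $D$ we have $s_C=1$ and
$\xi=\zeta_f$. The sum is $\mu(f)$, which gives the first row.

If $\chi_C(w)=(-1)^{d/2}\zeta_d$, then $\xi=\zeta_f$, except that
$\xi=-\zeta_f$ when $c$ is odd and $j=1$. So $\sum_u\xi^u$ is $\mu(f')$,
$\epsilon\mu(f')$ or $0$ according as $j=0$, $j=1$ or $j\geq2$. This
gives the third and fifth rows for $j\geq1$, and the third row for $j=0$
when $c$ is even. In the unitary case with $j=0$ and $c$ odd, the order
$d$ is odd and the sum is $\sigma_0\mu(f)$.

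If $\chi_C(w)=-\zeta_{d'}$, then $\xi$ is $-\epsilon$ times a root of
unity of order $f'$. Since $u$ is odd, we get
$\sum_u\xi^u=-\epsilon2^{j-1}\mu(f')$. This gives the fourth row for
$j\geq1$.

\emph{Case 2. $D$ is negative, $y=z$ and $f$ is odd.}
Then $C$ is positive, and $g^a=\iota z^u$ with $u$ running over the
units modulo $f$. So $\psi_c(z)=(-1)^{cf-1}\zeta_f^u$, and the sum is
$\epsilon\mu(f)$.

\emph{Case 3. $D$ is positive and $y=\iota z$.}
Again $a=e/f$ and $g^a=z^u$. If $f$ is even, then $C$ is positive, $d$
is even and $g^a=\iota y^u$. So $\psi_c(y)=-\zeta_f^u$, and the sum is
$-\mu(f)$. If $f$ is odd, then $C$ is negative. Moreover
$\chi_C(z)=\chi_C(w)^{c(f+1)}$ is a root of unity of order $f$ that does
not depend on $z$. So the sum is $\sigma_0\mu(f)$.

This proves the claim. Each coset named in (a)--(d) is obtained by
taking all $j$, or all $j<v$, or $j=v$, together with all divisors $f'$
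of $e'$. So its sum vanishes if $e'>1$. If $e'=1$, then (a)--(e) are
read off from the table. For (c), the sum is
\[
\epsilon\Big(1+\sum_{j=1}^{v-1}2^{j-1}-2^{v-1}\Big)=0.\qedhere
\]
\end{proof}

\subsection{Cancellation of tori}

Let $L$ be a $g$-stable split Levi subgroup, where $g\in\Gamma$. Let
$T\subseteq L$ be a maximal torus stable under $F$ and $g$, and put
$M=C_L(g)^\circ$. An element $u\in N_M(T)$ induces a permutation $\bar
u$ of $\Omega$ that commutes with $g$ and $\iota$.

\begin{Lemma}
\label{l:Lang}
Suppose that $h\in N_M(T)$ centralizes $C_T(g)^\circ$, and that
\[
\sum_{b\in\langle\bar h\rangle}\phi(b\bar uw,g)=0
\qquad\text{for all }u\in N_M(T).
\]
Then $\sum\phi_{T'}(g)=0$, where $T'$ runs over the $F$-stable
$M$-conjugates of $T$.
\end{Lemma}

\begin{proof}
The identity component of $N_M(T)$ is the torus $R=C_T(g)^\circ$. Put
$\Pi=N_M(T)/R$. By Lang's theorem \cite[I.2.7]{SS}, the $M^F$-orbits of
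$F$-stable conjugates $T'=mTm^{-1}$ correspond to the $F$-conjugacy
classes of $\Pi$, by way of $u=m^{-1}F(m)$. Conjugation by $m$
identifies the action of $F$ on $T'$ with that of $uF$ on $T$, and it
commutes with $g$. Hence $\phi_{T'}(g)=\phi(\bar uw,g)$, and the
stabilizer of $T'$ in $M^F$ has order $|R^{uF}|\,|\Pi^{uF}|$. It follows
that
\[
\sum_{T'}\phi_{T'}(g)=\frac{|M^F|}{|\Pi|}
\sum_{u\in\Pi}\frac{\phi(\bar uw,g)}{|R^{uF}|}.
\]
The denominator is constant on each coset $\langle h\rangle u$, and the
numerators sum to zero there.
\end{proof}

\subsection{Proof of Theorem \ref{t:Classical}}

The value at $g$ of either sum of induced characters is $\sum\phi_T(g)$,
taken over the $g$-stable tori of the relevant kind. So by Corollary
\ref{c:Criterion} and \eqref{e:Tau}, it suffices to prove
\eqref{e:Criterion}.

\medskip
\textbf{Step 1. Reduction to one block.}
Decompose $V$ into weight spaces for the largest split torus in the
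center of $L$. In the linear case, call each weight space a block. In
the other cases the blocks are the zero weight space and the sums
$U\oplus U'$ of two spaces with opposite nonzero weights. The group $L$
and its maximal tori are products over the blocks, and $g$ permutes the
blocks. Both sides of \eqref{e:Criterion} are products over the orbits
of this permutation.

Suppose that $g$ permutes $m>1$ blocks cyclically. The $g$-stable tori
and Borel subgroups of their product correspond to the $g^m$-stable ones
of the first block. The cycles of $w$ in these blocks have $s_C=1$,
because they have even length in the unitary case and are positive in
the signed cases. So the value \eqref{e:Phi} is unchanged on passing to
the first block and to $g^m$. We may therefore assume that $V$ is one
block. The possibilities are as follows.
\begin{enumerate}
\item[(i)] $L$ is $\GL(V)$, or $V=U\oplus U'$; in either case $g\in L$.
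\item[(ii)] $\Gamma$ is unitary, $L=\GL(U)\times\GL(U')$, and $g$
exchanges $U$ and $U'$.
\item[(iii)] $\Gamma$ is signed, $V=U\oplus U'$, $L\cong\GL(U)$, and $g$
exchanges $U$ and $U'$.
\item[(iv)] $L=\Sp(V)$, or $L=\SO(V)$ with $\dim V$ odd.
\item[(v)] $L=\SO(V)$ with $\dim V$ even.
\end{enumerate}

In (ii), every permutation $\bar uw$ exchanges the lines of $U$ with
those of $U'$. Hence $y\in g^c\langle g^2\rangle$. In (iii), every $\bar
uw$ preserves these two sets of lines, while $g$ and $\iota$ exchange
them. Hence $y$ lies in $\langle g^2\rangle$ or in $\iota g\langle
g^2\rangle$, and $e/2$ is odd if $D$ is negative.

\medskip
\textbf{Step 2. The tori that contribute $1$.}
Call a $g$-stable maximal torus $T$ of $L$ \emph{good} under the
following conditions. In (i) and (iv), $g$ acts trivially on $\Omega$.
In (ii) and (iii), every cycle of $g$ has $e=2$, and at most one is
negative. In (v), either $g$ acts trivially on $\Omega$, or it exchanges
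one pair of opposite lines and fixes the others.

If $T$ is good and $F$-stable, then $\phi_T(g)=1$ by parts (a), (b) and
(e) of Lemma \ref{l:Sums}. Note here that $c=1$ for a unique negative
cycle.

If $T$ is good, then $g$ also normalizes a Borel subgroup of $L$
containing $T$. This is clear in (i) and (iv). In (ii), take a Borel
subgroup of $\GL(U)$ normalized by $T$, together with its image under
$g$. In (iii), $\iota g$ is an involution of the lines of $U$ with at
most one fixed point; order the lines so that it reverses their order.
In (v), changing the sign of the last coordinate preserves the standard
positive roots of type $D$.

\medskip
\textbf{Step 3. The other tori.}
Suppose that $T$ is $F$-stable and not good. We construct an element $h$
with $\bar h\neq1$ that satisfies the hypotheses of Lemma \ref{l:Lang}.

Two remarks will show that $h$ lies in the identity component $M$.
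First, the unit group of a finite dimensional algebra is connected.
Second, let $p$ be odd and let $\gamma$ be an isometry that does not
have $-1$ as an eigenvalue. Put $N=(\gamma-1)(\gamma+1)^{-1}$. The
isometries $(1+tN)(1-tN)^{-1}$ then form an irreducible family
containing $1$ and $\gamma$, and all of them are polynomials in
$\gamma$.

For a cycle $D$ of $g$, let $V_D$ be the sum of its lines and let $x$ be
the restriction of $g$ to $V_D$. Maps of $V_D$ are extended by the
identity on the other weight spaces of $T$. If $D$ is negative, then
$x^{e/2}$ exchanges each line with its opposite. So $x^e=\eta$, where
$\eta=-1$ in the symplectic case and $\eta=1$ in the orthogonal case.

In Cases 1--4 below, $\bar h$ is a power of $g$ on one cycle $D$ and is
the identity elsewhere. Such an $h$ centralizes $C_T(g)$, because lines
in one $g$-orbit afford the same character of $C_T(g)$.

\smallskip
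\emph{Case 1. Some cycle $D$ is not negative and has $e>b$, where $b=2$
in (ii) and (iii), and $b=1$ otherwise.}
Let $V'$ be the sum of the lines in one $g$-orbit in $D$. Consider the
invertible polynomials in $x^b$ on $V'$. In the signed cases, extend
them to isometries of $V_D$ by the contragredient action on the opposite
lines. They form a connected subgroup of $C_L(g)$ that contains $h=x^b$.
The required sums vanish by Lemma \ref{l:Sums}(a) or (b).

\smallskip
\emph{Case 2. We are in (iii), and some negative cycle has $e>2$.}
Take $h=\eta x^2$. Then $h^{e/2}=1$ with $e/2$ odd, so $-1$ is not an
eigenvalue of $h$. Polynomials in $h$ preserve $U$ and $U'$ and commute
with $g$. Hence $h\in M$, and Lemma \ref{l:Sums}(d) applies.

\smallskip
\emph{Case 3. $L=\Sp(V)$, and some cycle is negative.}
Take $h=x$. Since $x^e=-1$ with $e$ even, $-1$ is not an eigenvalue of
$h$. Hence $h\in M$, and Lemma \ref{l:Sums}(c) applies.

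\smallskip
\emph{Case 4. $L=\SO(V)$ and some cycle is negative, with $e>2$ if $\dim
V$ is even.}
We first check that $x^2\in M$. Consider the sum of the generalized
eigenspaces of $x$ for $\lambda$ and $\lambda^{-1}$, where
$\lambda\neq\pm1$. The isometries of this space that commute with $x$
form the unit group of an algebra. On the generalized eigenspaces for
$\pm1$, the map $x^2$ is unipotent. So the two remarks above give
$x^2\in M$. If $\dim V$ is even, or if $e$ is not a power of $2$, take
$h=x^2$ and use Lemma \ref{l:Sums}(d).

Otherwise $\dim V$ is odd, and every $e$th root of unity is a simple
eigenvalue of $x$. Let $g$ act on the line $V^T$ by $\lambda=\pm1$.
Define $h$ to be $-\lambda x$ on $V_D$ and $-1$ on $V^T$. The
$\lambda$-eigenspace of $g$ in $V_D\oplus V^T$ is a nondegenerate plane,
and $h$ acts on it as $-1\in\SO_2$. On the $(-\lambda)$-eigenline $h$ is
trivial. The other eigenspaces are treated as before. Hence $h\in M$,
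and Lemma \ref{l:Sums}(c) applies.

\smallskip
\emph{Case 5. None of the previous cases occurs.}
Since $T$ is not good, we are in (iii) or (v), there are at least two
negative cycles, and all negative cycles have $e=2$. By parts (a), (b)
and (e) of Lemma \ref{l:Sums}, the value $\phi(\bar uw,g)$ is the sign
of the permutation that $\bar uw$ induces on the negative cycles of $g$.

Choose two of these cycles. Choose vectors $v_1$ and $v_2$ in lines
belonging to them, lying in $U$ in case (iii), and scale them so that
$(v_i,gv_i)=1$. The bases $v_i,gv_i$ identify the sum of the two planes
with $P\otimes\overline{\mathbb F}_q^{\,2}$, where $P$ is a plane on
which $g$ acts. The group $\SO_2$ acts on the second factor as a
connected subgroup of $C_L(g)$. Let $h$ be its element with
$v_1\mapsto v_2$ and $v_2\mapsto-v_1$. Then $h$ normalizes $T$. It
centralizes $C_T(g)^\circ$, which acts trivially on both planes. Since
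$\bar h$ transposes the two cycles, the required sums vanish.

\medskip
\textbf{Step 4. Conclusion.}
Being good is invariant under conjugation by $M$. By Steps 2 and 3 and
Lemma \ref{l:Lang}, the left side of \eqref{e:Criterion} is therefore
the number of good $F$-stable tori. By Step 2, all of these are counted
by $\tau_L(g)$.

Conversely, suppose that $T$ is counted by $\tau_L(g)$. The sum of the
positive coroots of a $g$-stable Borel subgroup containing $T$ is a
cocharacter of $C_T(g)^\circ$ whose centralizer in $L$ is $T$. So no
element $h$ as in Step 3 can exist, and $T$ is good. This proves
\eqref{e:Criterion}.
\qed

\section{Future Directions}
\label{s:Future}

Theorems \ref{t:Rank} and \ref{t:Character} hold for every finite group
of Lie type. Theorem \ref{t:Classical} omits the exceptional groups, as
well as the symplectic and orthogonal groups in characteristic $2$, and
we do not know whether it extends to them. Corollary \ref{c:Criterion}
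and the proof of Lemma \ref{l:Lang} do not depend on the type. What is
missing is a choice of linear characters of centralizers in the Weyl
group, together with control of the part of the Weyl group that is
realized in $C_L(g)^\circ$.

The isomorphisms in Theorem \ref{t:Classical} come from a comparison of
characters. It would be better to attach an explicit cycle in
$\CB(\Delta)$ to each elliptic torus, and so to explain Theorem
\ref{t:Rank} by a basis.

Finally, the splitting in Theorem \ref{t:Square} uses the averages
$\ell_Z$, which are not available when the characteristic of $k$ is
small. The structure of $\HH(\Delta)$ as a modular representation
remains to be determined.

\end{document}
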